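\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bQ}{\mathbf Q}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Sympl}{Sympl}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\rank}{rank}

\title[Equations of all smooth quartics with more than 48 lines]{Equations of all smooth quartic surfaces with more than 48 lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14N25}

\begin{document}

\begin{abstract}
We complete the list of explicit equations of smooth complex quartic surfaces with more than 48 lines by adding fourteen rigid surfaces and four one-parameter families. Previously the list was complete only above 52 lines. The proofs rest on exact formulas for the number of lines on quartics with certain symplectic symmetries of order 2 and 3.
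\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
We work over $\CC$ and write $\Phi(X)$ for the number of lines on a smooth quartic $X\subset\PP^3$. One has $\Phi(X)\le64$, as stated by Segre and proved by Rams and Sch\"utt \cite{RS}. Degtyarev, Itenberg and Sert\"oz \cite{DIS} showed that exactly ten surfaces have $\Phi(X)>52$. Degtyarev and Rams \cite{DR} extended the classification to $\Phi(X)>48$, that is, to all quartics with more lines than the Fermat quartic. There are 26 configurations, realized by 34 rigid surfaces and five one-parameter families. These results come from lattice theory and do not produce equations.

Following work of Schur \cite{Schur}, Rams and Sch\"utt \cite{RS,RS2}, Shimada and Shioda \cite{SS} and the authors of \cite{DIS}, Veniani \cite{V} completed the list of equations for $\Phi(X)>52$. He also treated seven configurations with 51 or 52 lines. To our knowledge, no equations have appeared for the other eleven configurations. We find all of them.

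Put $u=(x_0^2-x_1^2,\ i(x_0^2+x_1^2),\ 2x_0x_1)$, and define $v=(v_1,v_2,v_3)$ in the same way from $x_2,x_3$.

\begin{theorem}\label{thm:main}
Every smooth quartic with more than $48$ lines is projectively equivalent to a surface whose equation is given or referred to in \cite{V}, or to a surface in the list below. The fourteen isolated surfaces in the list are smooth, pairwise inequivalent, and have the stated configurations. The general member of each of the four families is smooth and has the stated configuration.

\smallskip\noindent\textup{(a)} With $b_1b_2(\kappa+\kappa^{-1})=b_1^2+b_2^2-b_3^2$, consider
\begin{equation}\label{eq:W}
b_2(u_1^2+v_1^2)+b_1(\kappa u_2^2+\kappa^{-1}v_2^2)+2(b_1u_1v_1+b_2u_2v_2+b_3u_3v_3)=0.
\end{equation}
This is $\bQ_{52}'$ for $b=(\sqrt2+i,\sqrt2-i,2)$, and $\bQ_{52}''$ for $b=(1,-1,b_3)$ with $b_3^2=(4\pm8i)/5$. The family $(52)$ is given by $b_1^2+b_2^2+b_3^2=0$, and the family $(50)$ by
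\[
\Theta(b):=\sum_{i<j}w_i^2w_j^2-2w_1w_2w_3(w_1+w_2+w_3)=0,\qquad w_i=b_j+b_k-b_i .
\]

\noindent\textup{(b)} The five surfaces $\bY_{52}''$ are
\begin{multline}\label{eq:Y}
\bigl(k(x_0^2+x_1^2)+(U+V)x_2^2+(U-V)x_3^2\bigr)^2-(x_0^2-x_1^2-2Ux_2x_3)^2\\
=(x_2^2-x_3^2)\bigl((1+y)^2x_2^2-(1-y)^2x_3^2\bigr),
\end{multline}
where $32V^4(V-1)=9(2V-3)^2$ and
\[
k^2=\frac{V-1}{V+1},\qquad y=1-\frac{3-V}{2V^2},\qquad U=\frac{Vy(1-y)}2 .
\]

\noindent\textup{(c)} Let $3\tau^2-4\tau+2=0$ and $\omega^2=3\tau+3$, and let a prime denote the substitution $\omega\mapsto-\omega$. The two surfaces $\bX_{50}'''$ are
\begin{equation}\label{eq:X}
ku_1^2+(a_1u_1+a_2u_2+a_3v_3)^2+k'v_1^2+(a_1'v_1+a_2'v_2+a_3'u_3)^2=0,
\end{equation}
where, with any choice of square roots,
\begin{gather*}
g_1=\tfrac14(\tau\omega-2\tau-2),\quad g_2=g_1',\quad g_3=\tfrac\tau8(2-\omega),\quad g_4=\tfrac\tau8(6+\omega),\\
k=-g_4/g_2,\quad a_3^2=-g_2,\quad a_2^2=g_3/k,\quad a_1^2=-g_1-k-a_2^2 .
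\end{gather*}

\noindent\textup{(d)} The family $\bZ_{50}$ is
\begin{equation}\label{eq:Z50}
y_1^3y_2+y_2^3y_4+y_4^3y_3+y_3^3y_1+t(y_1^2y_4^2+y_2^2y_3^2)=t^3y_1y_2y_3y_4 .
\end{equation}

\noindent\textup{(e)} The remaining surfaces have the form
\begin{equation}\label{eq:Z}
x_0x_3^3+x_1x_2^3+x_2x_3\,q(x_0,x_1)+g(x_0,x_1)=0,
\end{equation}
with binary forms $q,g$ of degrees $2,4$, which we write in terms of $T=x_0/x_1$. For $\bX_{52}'$ take $q=T^2+4T-2$ and
\[
g=-4(5T^4+9T^3-2T^2-18T+20)-\tfrac{52}9\sqrt{15}\,(T^4+T^3+2T-4).
\]
For $\bX_{50}'$ take $\gamma=-13$, and for $\bX_{50}''$ take $\gamma=5\pm3\sqrt2$, in
\[
q=T^2+4T+1+3\gamma^2,\qquad
g=\tfrac43(\gamma+1)\bigl((T+1-\gamma)^3-2(\gamma+1)(2\gamma-1)^2\bigr).
\]
For the family $\bZ_{49}$ take
\begin{equation}\label{eq:46}
\begin{aligned}
q&=T^2+2(\rho+\rho')T+\rho\rho',\\
q^3+27Tg&=\bigl((T-\rho)^3-\Omega T(T+\rho')\bigr)\bigl((T-\rho')^3-\Omega'T(T+\rho)\bigr).
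\end{aligned}
\end{equation}
Here $\rho=(1+z)((z-2)^2+3+4t)$ and $\Omega=-2t(3-3z+2t)^2$, the prime denotes $(z,t)\mapsto(-z,3/t)$, and
\begin{equation}\label{eq:49}
(3-z^2)(t-3/t-2z)=\sqrt{-3}\,\bigl(4z(t-3/t)+6(t+3/t)+21-5z^2\bigr).
\end{equation}
\end{theorem}

The theorem covers the whole range of the classification. With exactly 48 lines there are at least 28 configurations \cite{DR}, and we know of no complete list.

The idea of finding equations through symmetries is Veniani's. Degtyarev and Rams \cite{DR2} have recently applied it to K3 octics. For the surfaces above the symmetry groups are small, and we use a single symplectic symmetry to describe all lines at once. Apart from the quoted classification, no proof relies on a computer.

\subsection{Contents of the paper}
The classification is recalled in \S\ref{sec:fano}, and the two counting formulas are proved in \S\ref{sec:sym}. Parts (a)--(d) of Theorem \ref{thm:main} occupy \S\ref{sec:two}. Part (e) and the end of the proof are in \S\ref{sec:three}.

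\section{Fano configurations}\label{sec:fano}

The \emph{Fano configuration} $\mathcal F(X)$ is the primitive sublattice of $H^2(X,\mathbb Z)$ spanned over $\QQ$ by the lines and the plane class $h$. It is \emph{rigid} if it has rank 20. The \emph{valence} of a line is the number of other lines that meet it. We write $\Sym(X)$ for the group of projective automorphisms, or \emph{symmetries}, and $\Sympl(X)$ for its symplectic subgroup.

\subsection{The main table}
The first part of the next theorem is the classification of \cite{DR}, with the data of \cite[Table 1]{V}. Statements (i)--(iv) are contained in \cite[Table 1]{D}.

\begin{theorem}\label{thm:class}
A smooth quartic with more than $48$ lines either has one of the rigid configurations of Table \ref{tab}, or belongs to one of five irreducible one-parameter families, called $\bZ_{52}$, $(52)$, $\bZ_{50}$, $(50)$ and $\bZ_{49}$. The number in each name is the number of lines. Moreover:
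\begin{enumerate}
\item[(i)] all lines in $\bQ_{56}$ have valence $16$;
\item[(ii)] the valences in $\bZ_{52}$ are $14,16,18$, and those in $\bZ_{50}$ are $14,16$;
\item[(iii)] $\bX_{52}''$ has exactly $24$ lines of valence at most $14$;
\item[(iv)] the two surfaces $\bQ_{52}''$ are complex conjugate to each other.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{Rigid configurations. The column $\#$ gives the number of surfaces up to projective equivalence.}\label{tab}
\small
\begin{tabular}{lrrrl@{\qquad}lrrrl}
\toprule
&$\#$&$|\Sym|$&$|\Sympl|$&see&&$\#$&$|\Sym|$&$|\Sympl|$&see\\
\midrule
$\bX_{64}$&1&1152&192&\cite{Schur}&$\bX_{52}^{\rm v}$&1&8&4&\cite{V}\\
$\bX_{60}'$&1&120&60&\cite{RS}&$\bY_{52}'$&3&8&4&\cite{V}\\
$\bX_{60}''$&2&120&60&\cite{RS2}&$\bY_{52}''$&5&8&4&\S\ref{s:Y}\\
$\bX_{56}$&2&64&16&\cite{SS}&$\bQ_{52}'$&1&8&8&\S\ref{s:Q}\\
$\bY_{56}$&1&32&16&\cite{DIS}&$\bQ_{52}''$&2&16&16&\S\ref{s:Q}\\
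$\bQ_{56}$&1&96&48&\cite{V}&$\bQ_{52}'''$&1&24&4&\cite{V}\\
$\bX_{54}$&1&48&24&\cite{V}&$\bX_{51}$&3&6&6&\cite{V}\\
$\bQ_{54}$&1&8&8&\cite{V}&$\bX_{50}'$&1&3&3&\S\ref{s:X50}\\
$\bX_{52}'$&1&3&3&\S\ref{s:X52}&$\bX_{50}''$&2&3&3&\S\ref{s:X50}\\
$\bX_{52}''$&1&6&6&\cite{V}&$\bX_{50}'''$&2&4&2&\S\ref{s:X}\\
$\bX_{52}'''$&1&80&20&\cite{V}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Families}\label{s:families}
In a family of smooth quartics, distinct lines specialize to distinct lines. Consider an irreducible one-parameter family whose general member is smooth with $n>48$ lines, and which has a smooth member with more than $n$ lines. It is not isotrivial, so it is dense in one of the five families of Theorem \ref{thm:class}. The following lemma will show that no surface is missed.

\begin{lemma}\label{lem:closed}
Let $G\subset\mathrm{GL}_4$ be finite, and let $W$ be a closed set of $G$-invariant quartic forms which is stable under the centralizer of $G$. A smooth form that is a limit of forms equivalent to members of $W$ is itself equivalent to a member of $W$.
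\end{lemma}

\begin{proof}
Let $F_n\circ\gamma_n\to F$ with $F_n\in W$. The action of $\mathrm{GL}_4$ on smooth forms is proper \cite{GIT}, so a subsequence of the representations $g\mapsto\gamma_n^{-1}g\gamma_n$ of $G$ converges. Representations of a finite group are rigid. Hence, after multiplying $\gamma_n$ by a convergent sequence in $\mathrm{GL}_4$, we may assume that $\gamma_n$ centralizes $G$. The limit then lies in $W$.
\end{proof}

For example, in suitable coordinates Veniani's family $\bZ_{52}$ is the pencil spanned by
\[
y_0y_1y_2y_3\quad\text{and}\quad(y_1+y_2+y_3)(y_0-y_1+y_2)(y_0-y_2+y_3)(y_0-y_3+y_1).
\]
The substitutions $(y_0,y_2,y_3,y_1)$, $(y_3,-y_2,y_1,-y_0)$ and $e^{\pi i/4}(-y_0,y_2,y_1,y_3)$ fix both forms, and only scalars commute with all three. So this pencil contains every surface with configuration $\bZ_{52}$.

\section{Symmetries and lines}\label{sec:sym}

\subsection{Symmetries of order 2 and even lines}
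Let $X$ be given by a form invariant under $\sigma=\diag(1,1,-1,-1)$, say $F=f(x_0,x_1)+F_{2,2}+g(x_2,x_3)$ with $F_{2,2}$ of bidegree $(2,2)$. Then $F=\Psi(u,v)$ for a quadratic form $\Psi$ on $\CC^6$. Put $Q=\sum u_i^2$ and $Q'=\sum v_i^2$. As in \cite{vGS}, the quotient $X/\sigma$ is $Y=\{Q=Q'=\Psi=0\}\subset\PP^5$. Let $D$ be the affine curve
\[
\det(\Psi-\lambda Q-\mu Q')=0 .
\]
Up to affine changes of $\lambda$ and of $\mu$, and their exchange, it depends only on $(X,\sigma)$.

We call $F$ \emph{transversal} if $f$ and $g$ have simple roots and every singular point of $D$ is an ordinary node at which $\Psi-\lambda Q-\mu Q'$ has corank 2. In our applications this form is block diagonal. The condition on $D$ then holds if the determinants of the blocks define smooth curves which meet transversally, two at a time.

A line $\ell\colon\lambda+\varrho\mu=c$ with $\varrho\ne0$ is \emph{even} if all its intersection multiplicities with $D$ are even. Let $n(\ell)$ be the number of nodes on $\ell$. The next result adapts the classical theory of pencils and nets of quadrics \cite{B,R}.

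\begin{proposition}\label{prop:two}
If $F$ is transversal, then $X$ is smooth and
\[
\Phi(X)=\Phi_0+\sum_{\ell\text{ even}}2^{\,n(\ell)+1}.
\]
Here $\Phi_0$ is the number of $\sigma$-invariant lines, that is, of pairs of a root of $f$ and a root of $g$ at which $F_{2,2}$ vanishes.
\end{proposition}

\begin{proof}
The surface is smooth on the two axes of $\sigma$. Elsewhere $\PP^3\to\{Q=Q'=0\}$ is \'etale, so a point of $X$ is singular exactly when its image $z$ lies in the kernel $K$ of some $\Psi-\lambda Q-\mu Q'$. Note that $Q(z)=Q'(z)=0$. If $\dim K=1$, the adjugate matrix is a multiple of $zz^{\top}$, so $D$ is singular at a point of corank 1. If $\dim K=2$, the quadratic part of the equation of $D$ is proportional to $\det((\lambda Q+\mu Q')|_K)$, which is a square. Both cases are excluded, so $X$ is smooth.

The tangent plane at a point of one axis contains the other axis. Hence a line that is not invariant misses both axes, and is the graph of a matrix $A\in\mathrm{GL}_2$. The pair $\pm A$ determines the plane $\Pi\colon v=(\operatorname{S}^2\!A)u$ in $\PP^5$, on which $Q'=\varrho Q$ with $\varrho\neq0$. Every similitude from $Q$ to $Q'$ arises in this way from a unique pair. The two lines lie on $X$ if and only if $\Psi=cQ$ on $\Pi$ for some $c$. This means that $\Pi$ lies on all quadrics parametrized by $\ell\colon\lambda+\varrho\mu=c$.

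Conversely, let $\Pi$ lie on all these quadrics. If $\Pi$ is not the graph of a similitude, it contains nonzero vectors $(u,0)$ and $(0,v)$, which span a line on $Y$. Their polars with respect to $\Psi-cQ$ vanish on $\Pi$, and so do $Q(u,\cdot)$ and $Q'(v,\cdot)$. These four linear forms are therefore dependent. So a nonzero vector $(\alpha u,\beta v)$ lies in the kernel of some $\Psi-\lambda Q-\mu Q'$. This gives a singular point of $X$ or a multiple root of $f$ or $g$, a contradiction.

It remains to count the planes for a given $\ell$. Let $J$ be the self-adjoint operator representing $\Psi-cQ$ with respect to the nondegenerate form $Q'-\varrho Q$. The planes are the $J$-invariant Lagrangian subspaces. They split along the generalized eigenspaces, which correspond to the points of $\ell\cap D$ and must have even dimension.

Consider one of dimension $2m$, and shift the eigenvalue to 0. An invariant Lagrangian lies in $\ker J^m$, so it contains $\operatorname{im}J^m$. At a smooth point of $D$ there is one Jordan block, hence one Lagrangian. At a node, $Q|_K$ and $Q'|_K$ are independent. So $K$ is not isotropic, $K\not\subset\operatorname{im}J$, and the blocks have sizes $2m-1$ and 1. Then $\ker J^m/\operatorname{im}J^m$ is a nondegenerate plane on which $J=0$, and there are two Lagrangians.
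\end{proof}

We say that these $2^{n(\ell)+1}$ lines \emph{lie over} $\ell$.

\begin{lemma}\label{lem:rank}
Let $F$ be transversal, and let $\ell_0$ be an even line with three nodes.
\begin{enumerate}
\item[(a)] Each line over $\ell_0$ meets exactly six lines over $\ell_0$. Every other line on $X$ meets exactly four of them.
\item[(b)] If $\delta$ nodes lie on even lines, then $\rank\mathcal F(X)\ge9+\delta+\rank M$. Here $M$ is a symmetric matrix indexed by the even lines, with $M_{\ell\ell}=5-n(\ell)$. For $\ell\ne\ell'$, the entry $M_{\ell\ell'}$ is $0$ if the lines meet at a node, and $\pm1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The planes $\Pi_\epsilon$ over an even line $\ell$ are indexed by a choice $\epsilon$ of a sign at each node of $\ell$. Let $C_\epsilon=\Pi_\epsilon\cap Y$ be the conic covered by the lines $l$ and $\sigma l$, and put $c_\epsilon=l+\sigma l-h/2$. Let $\langle\ ,\ \rangle$ be the negative of the intersection form, which is positive definite on $h^\perp\subset\mathcal F(X)_\QQ$. Then $\langle c,c'\rangle=1-2\,C\cdot C'$.

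Two planes over $\ell$ that differ in one sign meet in a line. If they differ in more signs, they share at most a kernel vector, which is not on the conics. So $\langle c_\epsilon,c_{\epsilon'}\rangle=5,-3,1,1$ when $\epsilon,\epsilon'$ differ in $0,1,2,3$ signs.

Now let $\ell\ne\ell'$ meet at $o$, possibly at infinity. Planes over $\ell$ and $\ell'$ meet in at most one point, because their intersection lies on $Y$, hence on a smooth conic. If $o\notin D$, they meet exactly when they belong to the same family on the quadric given by $o$. If $o\in D$, then $o$ is a node and the quadric is a cone over a quadric surface. The planes meet the vertex in distinct points, and they meet each other exactly when they project to opposite rulings. Changing the sign at $o$ does not change the projection. Changing any other sign changes the family or the ruling. Hence
\[
\langle c_\epsilon,c'_{\epsilon'}\rangle=\pm\epsilon_S\,\epsilon'_{S'},
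\]
where $S,S'$ are the sets of nodes other than $o$ on $\ell,\ell'$, the symbol $\epsilon_S$ is the product of the signs in $S$, and $\pm$ depends only on $\ell,\ell'$.

For a set $S$ of nodes on $\ell$, put $c_S=2^{-n(\ell)}\sum_\epsilon\epsilon_Sc_\epsilon$. For fixed $\ell$ these classes are orthogonal. The norm of $c_S$ is $5-n(\ell)$ if $S$ omits no node, 1 if it omits one node, and 0 otherwise. In particular $c_\varnothing=0$ for $\ell_0$. So the 16 lines over $\ell_0$ add up to $4h$, which gives (a).

The classes that omit no node have Gram matrix $M$. For each of the $\delta$ nodes, choose one class that omits just this node. These are orthonormal, and orthogonal to the former. Finally, the eight classes $l-\sigma l$ over $\ell_0$ are nonzero, mutually orthogonal and anti-invariant. Together with $h$ this gives (b).
\end{proof}

Call $M$ \emph{dominant} if its graph is connected and each diagonal entry is at least the number of other nonzero entries in its row, with strict inequality in some row. By the standard diagonal dominance criterion, such a matrix is invertible.

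\subsection{Symmetries of order 3 and special lines}
The surfaces \eqref{eq:Z} form the family $\mathcal Z$ of Rams and Sch\"utt \cite{RS}. They contain the line $l_0\colon x_0=x_1=0$, called \emph{special}. They have the symplectic symmetry $\diag(1,1,\zeta,\zeta^2)$, where $\zeta$ is a primitive cube root of unity. Put $P=q^3+27x_0x_1g$.

\begin{lemma}\label{lem:smooth}
The surface \eqref{eq:Z} is smooth if and only if the binary forms $g$ and $P$ have simple roots.
\end{lemma}

\begin{proof}
The surface is smooth along $l_0$. Its singular points with $x_2=x_3=0$ are the multiple roots of $g$. At the other points, consider the equations $\partial_2F=\partial_3F=0$. If $x_0x_1\ne0$, they are solvable exactly when $q\ne0$, and they give $x_2x_3=q^2/(9x_0x_1)$ and $F=P/(27x_0x_1)$. So singular points correspond to multiple roots of $P$. A multiple root of $P$ with $q=0$ and $x_0x_1\neq0$ is a multiple root of $g$. If $x_0=0$, the equations force $x_2=q=0$. A singular point then exists exactly when also $g=0$, that is, when $x_0^2\mid P$. The case $x_1=0$ is symmetric.
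\end{proof}

Let $e_k$ denote the elementary symmetric functions. For $r\in\CC^6$, let $X_r$ be the surface \eqref{eq:Z} with
\[
q=T^2-e_3(r)T+e_6(r),\qquad P=\textstyle\prod(T-r_i^3).
\]
Let $\Lambda=\{n\in\FF_3^6:\sum n_i=0\}/\langle(1,\dots,1)\rangle$, with the quadratic form $\|n\|=\sum n_i^2\in\FF_3$. Put
\[
K(r)=\{n\in\Lambda:e_3(\zeta^{n_1}r_1,\dots,\zeta^{n_6}r_6)=e_3(r)\}.
\]
Ternary coordinates for the lines disjoint from $l_0$ also appear, in lattice form, in \cite{DIS}.

\begin{proposition}\label{prop:three}
Suppose that $X_r$ is smooth and all $r_i\ne0$. Let $\iota$ be the number of the forms $x_0,x_1$ that divide $g$. Then
\[
\Phi(X_r)=19+\iota+3|K(r)|.
\]
The line $l_0$ has valence $18+\iota$, and $18$ of its neighbours have valence $3+|K(r)|$. If $\iota=0$, the three lines corresponding to $n\in K(r)$ have valence at most $6+2d_2+d_0$, where $d_j$ counts the $n'\in K(r)\smallsetminus\{n\}$ with $\|n-n'\|=j$.
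\end{proposition}

\begin{proof}
For $T=s^3$ we have
\begin{equation}\label{eq:norm}
\prod_{k=0}^2(q-3\zeta^ksx_2-3\zeta^{2k}s^2x_3)=P-27T\,(Tx_3^3+x_2^3+qx_2x_3+g).
\end{equation}
For $T\ne0,\infty$, the residual cubic in the plane $x_0=Tx_1$ splits into three lines if $P(T)=0$, and is irreducible otherwise. For $T=0,\infty$ it contains one line if $g$ vanishes there, and none otherwise.

A line disjoint from $l_0$ is given by $x_2=a(T)$, $x_3=b(T)$ with $a,b$ of degree at most 1. By \eqref{eq:norm}, it lies on $X_r$ if and only if the monic sextic $q(s^3)-3sa(s^3)-3s^2b(s^3)$ has roots of the form $\zeta^{n_i}r_i$. Comparing coefficients, these lines correspond to the lifts to $\FF_3^6$ of the elements of $K(r)$. The entry $n_i$ records which line over $T=r_i^3$ is met. This proves all but the last claim.

The common neighbours of two intersecting lines are coplanar. So two such lines that meet agree in at most one entry. For $\|n-n'\|=2,0,1$, the three lifts of $n'\ne n$ agree with a given lift of $n$ in $(4,1,1)$, $(3,3,0)$, $(2,2,2)$ entries respectively. Two lifts of $n$ could meet only at a point with $x_2=x_3=0$. The tangent plane there contains $l_0$, so this is impossible.
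\end{proof}

\section{Configurations with a symplectic involution}\label{sec:two}

\subsection{Configurations $(52)$, $(50)$, $\bQ_{52}'$ and $\bQ_{52}''$}\label{s:Q}
Consider the forms
\begin{equation}\label{eq:tri}
\sum_i(a_iu_i^2+2b_iu_iv_i+c_iv_i^2),\qquad b_i^2=(a_j-a_k)(c_j-c_k),
\end{equation}
where $(i,j,k)$ is cyclic. The roots of $f$ and $g$ are simple if and only if $b_1b_2b_3\ne0$, and then rescaling gives \eqref{eq:W}. The surface depends only on $(b_1^2:b_2^2:b_3^2)$ up to order.

Regard $\lambda\mu$ as the squared length in a complex Euclidean plane. The points $O_i=(a_i,c_i)$ form a triangle with side lengths $b_i$. The curve $D$ consists of the three circles $(\lambda-a_i)(\mu-c_i)=b_i^2$. Their diameters are the sides of the triangle with vertices $N_k=O_i+O_j-O_k$. Circles $i$ and $j$ meet at $N_k$ and at the foot $H_k$ of the altitude from $N_k$. Assume that the triangle is nondegenerate and has no right angle:
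\begin{equation}\label{eq:nondeg}
b_1b_2b_3\ne0,\qquad b_1\pm b_2\pm b_3\ne0,\qquad b_i^2+b_j^2\ne b_k^2 .
\end{equation}
Then the six points are distinct and the form is transversal.

An even line is tangent to each circle or meets it in two nodes. So it is a common tangent of all three circles, or an altitude $N_kH_k$ tangent to circle $k$, or it contains one point of each pair $\{N_k,H_k\}$. In the second case the point of contact would be $H_k$, which is not on circle $k$. In the third case the line is a side $N_iN_j$, since the points $H_k$ lie on the nine-point circle and are not collinear. The three sides are even and give 48 lines.

A common tangent has signed distances $\pm b_i$ from the points $O_i$, and it is determined by them. The signs $(+,+,+)$ occur if and only if the affine function with values $b_i$ at $O_i$ has a gradient of length 1. This condition reads
\[
4\sum b_i^2(b_i-b_j)(b_i-b_k)=2\sum_{i<j}b_i^2b_j^2-\sum b_i^4,
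\]
which is $\Theta(b)=0$.

The roots of $f$ and $g$ are given by $u_i^2=a_j-a_k$ and $v_i^2=c_j-c_k$. At these roots $F_{2,2}=2\sum\pm b_i^2$. By \eqref{eq:nondeg}, there are four disjoint invariant lines if $\sum b_i^2=0$, and none otherwise. Thus
\[
\Phi=48+\Phi_0+2\,\#\{\text{sign choices with }\Theta(b_1,\pm b_2,\pm b_3)=0\},\qquad\Phi_0\in\{0,4\}.
\]

For $b=(\sqrt2+i,\sqrt2-i,2)$ the four values of $\Theta$ are $0,0,-48\pm192i$. For $b=(1,-1,b_3)$ they are $5b_3^4-8b_3^2+16$ twice, which vanishes for $b_3^2=(4\pm8i)/5$, and $b_3^3(5b_3\pm8)$. In both cases \eqref{eq:nondeg} holds and $\sum b_i^2\ne0$, so $\Phi=52$. The matrix $M$ has diagonal $(2,2,2,5,5)$ and is dominant. Hence the rank is $9+6+5=20$.

The involution $\sigma$ and the simultaneous even sign changes of $u$ and $v$ generate a symplectic group of order 8. By Table \ref{tab}, the configuration is $\bQ_{52}'$ or $\bQ_{52}''$. The first surface is equivalent to its complex conjugate, so it is $\bQ_{52}'$ by Theorem \ref{thm:class}(iv). For the second we may take $b_1=b_2=1$. It has the further symmetry
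\[
(u;v)\mapsto\bigl(\kappa^{-1/2}(v_2,v_1,v_3);\ \kappa^{1/2}(u_2,u_1,u_3)\bigr).
\]
So it is $\bQ_{52}''$, and the two values of $b_3^2$ give both such surfaces.

The conic $\sum b_i^2=0$ is irreducible. So is the quartic $\Theta=0$, which is a smooth conic in the coordinates $1/w_i$, and it is not invariant under the sign change of any $b_i$. Their general points therefore give 52 and 50 lines. Both curves pass through the point whose coordinates are the roots of $b^3-4b^2+8b-6$. This point satisfies \eqref{eq:nondeg} and gives at least 54 lines, so \S\ref{s:families} applies.

By Lemma \ref{lem:rank}(a), on a general member of either family the four or two additional lines have valence 12. The other lines have valence at least 14, and at most 16 in the second family. By Theorem \ref{thm:class}(ii), the families are $(52)$ and $(50)$.

To see that no member is missed, apply Lemma \ref{lem:closed} to the forms \eqref{eq:tri} with $\sum b_i^2=0$, or with $\Theta=0$. Take $G$ generated by $\sigma$, $\diag(1,-1,1,-1)$ and the permutation $(x_1,x_0,x_3,x_2)$. Its centralizer only rescales $u$ and $v$.

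\subsection{Configuration $\bY_{52}''$}\label{s:Y}
Under $V=3/(2w)$, the quintic in Theorem \ref{thm:main}(b) becomes $w^5-2w^4+w^3+2w-3$, which is irreducible modulo 2. So it suffices to count lines for one root. Put $E=1-k^2$. We use the root with
\[
V\approx1.1114,\qquad E\approx0.9473,\qquad y\approx0.2355,\qquad U\approx0.1000.
\]
These approximations serve only to check inequalities. We have the identities
\begin{gather}
k^2(V^2-1-y^2)=EU^2,\qquad(2E-1)y=2EUV,\label{eq:AB}\\
(V-y)^2=E(1-U)^2,\qquad(1-V)^2+4yU=E(y+U)^2.\label{eq:CD}
\end{gather}
Indeed, the two sides of the first differ by
\[
\frac{(V-1)^2(V+1)}{32V^6}\bigl(32V^4(V-1)-9(2V-3)^2\bigr),
\]
and the second is immediate. Given \eqref{eq:AB}, the two differences in \eqref{eq:CD} equal
\[
(V-y)\bigl(EV-(2-E)y-2EU/y\bigr)\quad\text{and}\quad(1-V+2Uy)(2-E-EV).
\]
They vanish because $EV=2-E$ and $2U=Vy(1-y)$.

\emph{Invariant lines.} Put $a=U+V$ and $b=U-V$. The four roots of $f$ are given by $x_0^2-x_1^2=\pm k(x_0^2+x_1^2)$. At these roots $F_{2,2}$ is a nonzero multiple of $(x_2\pm x_3)(ax_2\pm bx_3)$. The form
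\[
g=(x_2^2-x_3^2)\bigl((a^2-(1+y)^2)x_2^2-(b^2-(1-y)^2)x_3^2\bigr)
\]
has the roots $\pm1$ and two non-real roots. Since $a^2\ne b^2$, we get $\Phi_0=4$.

\emph{The curve $D$.} The quadratic form has three blocks, on
\[
\langle x_0x_1\rangle,\qquad\langle x_0^2-x_1^2,\,x_2x_3\rangle,\qquad\langle x_0^2+x_1^2,\,x_2^2,\,x_3^2\rangle .
\]
After rescaling $\lambda$ and $\mu$, their determinants are proportional to $\lambda$ and
\begin{align*}
H&=\mu(1+\lambda)-U^2\lambda,\\
B&=(k^2+\lambda)(\mu-1)(\mu-y^2)+\lambda\bigl(U^2(1+y^2)-2UVy+(V^2-U^2)\mu\bigr).
\end{align*}
Let $\{m,m'\}=\{1,y\}$ and $W_m=V^2-m'^2$. At $\mu=m^2$ the last bracket equals $(mV-m'U)^2\ne0$. So $H=0$ and $B=0$ are graphs of rational functions, and are smooth. They meet $\lambda=0$ transversally at the origin $O$ and at the points $P_m=(0,m^2)$ respectively.

On the line $\mu=m^2+t\lambda$ we have
\begin{align*}
H&=t\lambda^2+(t+m^2-U^2)\lambda+m^2,\\
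B/\lambda&=t^2\lambda^2+t(k^2t+m^2-m'^2+V^2-U^2)\lambda+k^2t(m^2-m'^2)+(mV-m'U)^2 .
\end{align*}
By \eqref{eq:AB}, $B/\lambda=tH$ for $t=W_m/E$. This line $\ell_m$ is therefore even. It contains $P_m$ and the points
\[
R=(-E,\,-EU^2/k^2),\qquad R_m=(-m^2/W_m,\,-m^2k^2/E).
\]
Eliminating $\lambda$ from $H=B=0$ gives a cubic in $\mu$. The points $R,R_1,R_y$ give three distinct roots of it. Hence $F$ is transversal, and $D$ has six nodes.

\emph{The other even lines.} Every even line meets $\lambda=0$ at a node. An even line through $P_m$ other than $\ell_m$ makes both quadratics above squares. Their discriminants are
\[
\prod_\pm\bigl(t-(m\pm U)^2\bigr),\qquad t^2\prod_\pm\bigl(k^2t+(m'\pm V)^2-(m\pm U)^2\bigr).
\]
By \eqref{eq:CD}, they share the root $(1-U)^2$ for $m=1$, and the root $(y+U)^2$ for $m=y$. The other nonzero root of the second is negative. So each $P_m$ lies on exactly one even line with one node.

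An even line through $O$ meets $H=0$ again, at $R$, $R_1$ or $R_y$. By \eqref{eq:AB}, its two remaining intersections with $B=0$ are given by
\[
\mu^2+k^2y^2/E\quad\text{for }R,\qquad\mu^2-(m^2-EW_m)\mu+k^2m'^2W_m\quad\text{for }R_m .
\]
The first is not a square. Again by \eqref{eq:AB}, the discriminant of the second is $\prod_\pm\bigl(E(m\pm U)^2-(V\pm m')^2\bigr)$. It vanishes for $m=1$ by \eqref{eq:CD}, and is about $-0.02$ for $m=y$. So $OR_1$ is the only further even line, and
\[
\Phi=4+16+16+4+4+8=52 .
\]

\emph{Identification.} The matrix $M$ has diagonal $(2,2,4,4,3)$, with $1,2,3,3,3$ other nonzero entries in its rows. It is dominant, so the configuration is rigid. The symmetry $x_0\mapsto-x_0$ is not symplectic. Table \ref{tab} then gives $|\Sympl(X)|\in\{4,20\}$, so there are at most three conjugacy classes of symplectic involutions.

The positions of $O,P_1,P_y$ show that $y^2+y^{-2}$ is an invariant of $(X,\sigma)$. This number has degree 5, since $y$ has degree 5. Hence the five Galois conjugate pairs $(X,\sigma)$ are inequivalent, and the five surfaces cannot all be equivalent. Their equivalence classes have equal size, so they are pairwise inequivalent. Only $\bY_{52}''$ is realized by five surfaces.

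\subsection{Configuration $\bX_{50}'''$}\label{s:X}
In \eqref{eq:X}, the form $f$ is a quadratic form in $u$ whose eigenvalues are $-g_1$ and the roots of $\lambda^2+g_1\lambda+g_3$. These are distinct, because $g_3\ne0$ and the coefficient of $\omega$ in $g_1^2-4g_3$ is $\tau(1-\tau)/4$. So $f$, and likewise $g$, has simple roots.

\emph{The curve $D$.} It consists of two cubics through the origin $O$, of bidegrees $(2,1)$ and $(1,2)$. In the coordinates $s=1/\lambda$, $r=1/\mu$, the first is the conic
\[
G=(1-ks)(1-a_2^2s-a_3^2r)-a_1^2s=1+g_1s+g_2r+g_3s^2+g_4rs .
\]
Put $e=1+2/\omega$, $s=p+eq$ and $r=p+e'q$. Then
\[
G=(p-1)(\tau p-1)-q+\tau(e+e'/2)pq+\tau ee'q^2/2,
\]
and the second conic is $G'$. The difference $G-G'$ is a nonzero multiple of $pq$. So the conics meet at
\[
(p,q)=(1,0),\quad(1/\tau,0),\quad(0,q_0),\quad(0,q_1),
\]
where $q_0,q_1$ are the roots of $q^2-\pi q+\pi$ and $\pi=2/(\tau ee')=12-15\tau$.

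We have $\pi(\pi-4)=-54$, so $\tau,q_0,q_1$ lie in $L=\QQ(\sqrt{-2},\sqrt{-6})$. On the other hand $e,e'\notin L$, since $\omega^4-10\omega^2+27$ defines a non-Galois field. Hence no two of the four points have the same value of $s$, and $1-ks$ does not divide $G$. Thus $a_1\ne0$, and both cubics are smooth graphs. They meet in five distinct points, which is their intersection number on $\PP^1\times\PP^1$. So $F$ is transversal.

\emph{Even lines.} The axes $p=0$ and $q=0$ give two even lines with three nodes. Any other even line contains exactly one node, and its residual intersection with each cubic is a double point. This node is not $O$, because on a line $p/q=\text{const}$ the discriminants of $G$ and $G'$ agree only if $pq=0$.

For the other nodes, consider in general the conic
\[
(p-p_0)(p-p_1)+\beta q+\gamma q^2+(e+\gamma/e)pq=0
\]
and its analogue with $e'$. The lines of the $(\lambda,\mu)$-plane through $(p_0,0)$ that avoid $O$ are $rs=p_0p+tq$. The values $t=ep_0,\,e'p_0$ must be discarded, as they give lines parallel to the axes. Eliminating $q$ and removing the factor $s-p_0$ leaves
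\[
(e'-\gamma/e)s^2-(t+e'p_1+\beta)s+p_1(t-ep_0).
\]
Let $\Delta(t)$ be its discriminant, and define $\Delta'(t)$ by exchanging $e$ and $e'$. Then
\[
\Delta-\Delta'=p_1(e'-e)\bigl((e+e')p_1+2\beta-2t(1-2\gamma/(ee'))\bigr).
\]
On the axis $q=0$ we have $\beta=-1/\tau$ and $2\gamma=ee'$. For $p_0=1/\tau$ the difference is a nonzero constant, so there is no solution. For $p_0=1$,
\[
\Delta=\Delta'=(t-1/\tau)^2-ee'(1-2\tau)/\tau^2 .
\]
It has two distinct roots. Neither is discarded, since $\Delta(e)=(e+(e'-1)/\tau)^2\ne0$, and similarly for $e'$.

For the node $(0,q_0)$ exchange $p$ and $q$. This replaces $(e,e',p_0,p_1,\beta,\gamma)$ by $(1/e,1/e',q_0,q_1,-(\tau+1)\pi,\tau\pi)$. Now $\Delta=\Delta'$ only for $t=\pi(2\tau+2-\tau q_1)/6$. This value lies in $L$, so it is not discarded. It satisfies
\[
36\Delta/\pi=\pi(4\tau+4+\tau q_1)^2-18\tau q_1^2-72\tau\pi=-8\tau(\tau+1)(q_1^2-\pi q_1+\pi)=0 .
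\]
The same holds for $(0,q_1)$. Altogether there are four even lines with one node.

\emph{Invariant lines.} At a root of $f$ put $\xi=(a_1u_1+a_2u_2)/(a_3'u_3)$, and define $\xi'$ similarly at a root of $g$. The condition $F_{2,2}=0$ reads $\xi+\xi'=0$. With $u_3=1$ and $\eta=g_1(1+\xi^2)$, the equations $f=Q=0$ become
\[
ku_1^2=\eta,\qquad 2ka_1a_3'\,\xi u_1=g_1k+g_3-(g_1+2k)\eta .
\]
Eliminating $u_1$ gives $(g_1\eta+g_1k+g_3)^2=4g_3\eta(\eta+k)$. In terms of $z=2g_1g_2(1+\xi^2)/\tau$, this is
\[
\bigl(\omega(\tau z+1-\tau)-2(\tau+1)(z-1)\bigr)^2=2\tau(2-\omega)z(4z-6-\omega).
\]
The equation for $\xi'$ is obtained by $\omega\mapsto-\omega$. The part odd in $\omega$ has the roots $z=1$ and $z=1+1/\tau$. Only the second satisfies the even part. It gives $\xi^2=1/3$, and each of the two values of $\xi$ determines one root of $f$. Hence $\Phi_0=2$ and $\Phi=2+32+16=50$.

\emph{Identification.} The matrix $M$ has diagonal $(2,2,4,4,4,4)$, with $2,2,3,3,4,4$ other nonzero entries in its rows. It is dominant, so the rank is $9+5+6=20$. Since $\sigma$ is symplectic, the configuration is $\bX_{50}'''$, and $\sigma$ is the only symplectic involution. The nodes on the even line $q=0$ have $\lambda=0,1,\tau$, and they lie on $2,3,1$ even lines respectively. So $\tau$ is an invariant of the surface, and its two values give both surfaces.

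\subsection{Configuration $\bZ_{50}$}\label{s:Z50}
The form \eqref{eq:Z50} is invariant under $y_j\mapsto e^{2\pi ij/5}y_j$ and $y_j\mapsto y_{2j}$, with indices modulo 5. These maps generate an irreducible group $G$ of order 20. For $t=0$ we obtain the smooth surface $\bX_{52}'''$ of \cite{V}.

Put $y_1,y_4=x_0\pm x_2$ and $y_2,y_3=x_1\pm x_3$, so that $\sigma\in G$. Let $m=t-t^3/2$ and $m'=t+t^3/2$. The quadratic form has blocks on $(x_0^2+x_1^2,\,2x_0x_1,\,x_2^2+x_3^2)$ and $(x_2^2-x_3^2,\,2x_2x_3,\,x_0^2-x_1^2)$. After affine changes of $\lambda$ and $\mu$, their Hessian matrices are
\[
\begin{pmatrix}\lambda-m'&1&-m\\1&2t-\lambda&3\\-m&3&\mu+2t+m\end{pmatrix},\qquad
\begin{pmatrix}-\mu-m&1&-m'\\1&-\mu-2t&3\\-m'&3&2t+m'-\lambda\end{pmatrix}.
\]
The determinants are $-C$ and $C'$, where
\begin{align*}
C&=\lambda^2\mu+(2t+m)\lambda^2-(2t+m')\lambda\mu+(1+t^2)^2\mu+(9-10t^2+t^4)\lambda,\\
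C'&=-\lambda\mu^2+(2t+m')\mu^2-(2t+m)\lambda\mu+(1-t^2)^2\lambda+(9+10t^2+t^4)\mu .
\end{align*}
Hence
\[
\mu C+\lambda C'=(1+t^2)^2\mu^2+2(9+t^4)\lambda\mu+(1-t^2)^2\lambda^2 .
\]
For $t=0$, and so for general $t$, the form is transversal and the right-hand side defines two even lines with three nodes each. They give 32 lines.

Substitution shows that the line $x_0=\alpha x_1$, $x_3=\beta x_2$ lies on the surface if $\alpha+\beta=-t$ and $\alpha-\beta=t\alpha\beta$. So $\Phi_0\ge2$. For $t=0$ we have
\begin{gather*}
f=2x_0x_1(x_0^2+x_1^2),\qquad g=2x_2x_3(x_2^2-x_3^2),\\
F_{2,2}=6x_0x_1(x_2^2+x_3^2)+6x_2x_3(x_0^2-x_1^2),
\end{gather*}
which gives $\Phi_0=4$. Two of these four lines, $y_1=y_4=0$ and $y_2=y_3=0$, are preserved by the subgroup of order 5. For $t\ne0$ this subgroup preserves no line of the surface, so these two lines do not deform. Thus $\Phi_0=2$ for general $t$.

For general $t$, no eigenvector of $y_j\mapsto y_{2j}$ lies on the surface. So no line has a stabilizer of order 4, and the lines form one $G$-orbit of length 10 and some orbits of length 20. Since $34\le\Phi\le64$, we get $\Phi=50$.

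Configuration $(50)$ has exactly two lines of valence 12, and a symmetry of order 5 would preserve them. So our family is $\bZ_{50}$. The closure of the cone over it adds only the multiples of $y_1y_2y_3y_4$. By Lemma \ref{lem:closed}, no member is missed.

\section{Configurations with a special line}\label{sec:three}

\subsection{A family with at least 46 lines}
Put $\theta=\zeta-\zeta^2=\sqrt{-3}$. In $\Lambda$ consider $N=(1,1,2,0,0,2)$ and the set $K_0$ of the nine points
\[
n_{ij}=(i,-i,0,j,-j,0)+ij\,(1,1,1,0,0,0),\qquad i,j\in\FF_3 .
\]
For $t\ne0$, define $r=r(z,t)$ by $r_3=1+z$, $r_6=1-z$ and
\begin{align*}
(s-r_1)(s-r_2)&=s^2+(4-2z+2t)s+(z-2)^2+3+4t,\\
(s-r_4)(s-r_5)&=s^2+(4+2z+6/t)s+(z+2)^2+3+12/t .
\end{align*}

\begin{lemma}\label{lem:46}
Let $r\in\CC^6$ have pairwise distinct cubes. Then $K_0\subset K(r)$ if and only if $r$ is proportional to some $r(z,t)$, with $r_4,r_5$ suitably ordered. The surface $X_{r(z,t)}$ is given by \eqref{eq:46}. Moreover, $N\in K(r)$ if and only if \eqref{eq:49} holds, and $-N\in K(r)$ if and only if it holds with $-\theta$ in place of $\theta$.
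\end{lemma}

\begin{proof}
The function $e_3$ is unchanged under all substitutions $(r_i,r_j)\mapsto(\zeta^kr_i,\zeta^{-k}r_j)$ if and only if $e_2$ of the other four entries vanishes. Let $L_k$ and $M_k$ be $e_1$ and $e_2$ of $(\zeta^kr_1,\zeta^{-k}r_2,r_3)$. Apply this remark to the three rows $\{n_{ij}\}_j$ and to the column $\{n_{i0}\}_i$. We find that $K_0\subset K(r)$ is equivalent to
\begin{equation}\label{eq:LM}
r_6L_0+M_0=r_4L_1+M_1=r_5L_2+M_2=0,\qquad e_2(r_3,r_4,r_5,r_6)=0 .
\end{equation}

Suppose that these hold. Then $L_k\ne0$, as $L_k=M_k=0$ forces $r_1^3=r_2^3=r_3^3$. If $r_3+r_6=0$, then $r_1r_2=r_3^2$, so $M_k=r_3L_k$ and $r_4=r_6$, which is excluded. Scale so that $r_3+r_6=2$, and define $z,t$ by the values of $r_3$ and $r_1+r_2$. The first equation gives the stated value of $r_1r_2$. Then $L_0=3z-3-2t$, and expansion gives
\[
(L_1s+M_1)(L_2s+M_2)=-2L_0\bigl(ts^2+(4t+2zt+6)s+t(z+2)^2+3t+12\bigr).
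\]
So $t\neq0$, and $r_4,r_5$ are as stated. Conversely, these identities give the first three equations of \eqref{eq:LM}. The fourth follows from the first by the symmetry $(z,t)\mapsto(-z,3/t)$.

We have $r_1r_2r_3=\rho$, $r_4r_5r_6=\rho'$ and $e_3(r)=-2(\rho+\rho')$. Also
\[
\sum_{i\le3}r_i^3-3\rho=L_0L_1L_2=\Omega,\qquad\sum_{i<j\le3}r_i^3r_j^3-3\rho^2=M_0M_1M_2=-\rho'\Omega .
\]
With the same symmetry, this gives \eqref{eq:46}.

Let $s_k,p_k$, for $k=0,1,2$, be the sums and products of the pairs $(r_4,r_5)$, $(r_1,r_2)$, $(r_3,r_6)$. Then $e_3=s_0s_1s_2+A+B$, with $A=\sum p_ks_{k+1}$ and $B=\sum p_ks_{k-1}$. Twisting by $N$ multiplies $A$ by $\zeta$ and $B$ by $\zeta^2$. So $N\in K(r)$ means $A-B+\theta(A+B)=0$, which expands to \eqref{eq:49}. For $-N$, replace $\zeta$ by $\zeta^2$.
\end{proof}

Since $3(\rho+\rho')=2(3-3z+2t)(3+3z+6/t)$, we have $\Omega\Omega'=27(\rho+\rho')^2$. A smooth surface \eqref{eq:46} thus depends only on $(\rho:\rho':\Omega)$.

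\subsection{Configuration $\bX_{52}'$}\label{s:X52}
Take $z=-\sqrt3$ and $t=(3+2\sqrt3)(1+\sqrt5)/2$. Both sides of \eqref{eq:49} vanish, and
\[
(\rho:\rho':\Omega)=\bigl(1+\sqrt3\,:\,1-\sqrt3\,:\,3(3+2\sqrt3)(29+13\sqrt5)\bigr).
\]
Formula \eqref{eq:46} gives the equation in Theorem \ref{thm:main}(e). Reduce modulo 11, with $\sqrt3\equiv5$ and $\sqrt5\equiv4$:
\[
g\equiv5T^4+8T^2+T+7,\qquad P\equiv(T^3+2T^2+6T+4)(T^3+2T^2-T-2).
\]
Both are squarefree. So the surface is smooth, $\iota=0$, and $K(r)\supset K_0\cup\{\pm N\}$.

Hence $\Phi\ge52$ and $\Phi\equiv1\bmod3$, so $\Phi$ is 52 or 64. Schur's quartic $\bX_{64}$ has an equation \eqref{eq:Z} with $q=0$, and its symplectic subgroups of order 3 are conjugate by Sylow's theorem. Our $q$ is nonzero, so $\Phi=52$ and $K(r)=K_0\cup\{\pm N\}$.

We have $\|n_{ij}\|=2i^2+2j^2$ and $\|{\pm N}-n_{ij}\|=1+2(i\pm j)^2$. By Proposition \ref{prop:three}, the six lines given by $\pm N$ have valence at most 12. This excludes $\bZ_{52}$, and also $(52)$, which has only four such lines. The symplectic symmetry of order 3 leaves $\bX_{52}'$ and $\bX_{52}''$. The three lines given by $n_{00}$ and the 18 neighbours of $l_0$ have valence at most 14. So at least 27 lines have valence at most 14, and Theorem \ref{thm:class}(iii) excludes $\bX_{52}''$.

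\subsection{Configurations $\bX_{50}'$ and $\bX_{50}''$}\label{s:X50}
Put $z=\theta w$. Equation \eqref{eq:49} has the solutions
\begin{align*}
&w=-1\pm\sqrt2,&&t=\zeta-1;\\
&(w-3)^3=-16,&&4t=\theta(3w+1)-3(w-1)(w-4).
\end{align*}
In both cases $3/t$ is obtained from $t$ by $\theta\mapsto-\theta$. Substitution gives
\[
(\rho:\rho':\Omega:\Omega')=(1+\gamma\theta:1-\gamma\theta:-9+3\theta:-9-3\theta).
\]
Here $\gamma=5\pm3\sqrt2$ in the first case. In the second, $\gamma=-13$ after exchanging primed and unprimed letters. Formula \eqref{eq:46} gives the stated equations.

The form $g$ has simple roots and is divisible by $x_1$ but not by $x_0$. To treat $P$, reduce modulo a prime dividing $\gamma$, which lies above 7 or 13. The factors of $P$ become $(T-1)^3-\Omega T(T+1)$ and its analogue with $\Omega'$. Since $\Omega\Omega'=108$ and $\Omega-\Omega'=6\theta$ are units, the factors are coprime and their discriminants $\Omega^2(\Omega^2-108)$ and $\Omega'^2(\Omega'^2-108)$ are nonzero. So the surfaces are smooth.

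Thus $\Phi\ge50$ and $\Phi\equiv2\bmod3$, so $\Phi$ is 50 or 56. The line $l_0$ has valence 19, which excludes $\bQ_{56}$, $\bZ_{50}$ and $(50)$. The symplectic symmetry of order 3 leaves only $\bX_{50}'$ and $\bX_{50}''$.

For these $|\Sym|=3$, so the form \eqref{eq:Z} is unique up to rescaling and the exchange $(x_0,x_2)\leftrightarrow(x_1,x_3)$. The coefficients of $q$ then show that $1+3\gamma^2$ is an invariant. So we have three inequivalent surfaces. The two Galois conjugate ones have the same configuration, which must be $\bX_{50}''$. The third is $\bX_{50}'$.

\subsection{Configuration $\bZ_{49}$}
Equation \eqref{eq:49} is quadratic in $t$ with coprime coefficients, and its discriminant has a simple zero at $z=-3\theta$. So it defines an irreducible curve. By \S\ref{s:X52}, the general member is smooth with $\iota=0$. Its number of lines is thus at least 49 and congruent to 1 modulo 3. By \S\ref{s:X50} it is at most 50. Hence the family is dense in $\bZ_{49}$.

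Let $X$ be any surface with this configuration. Apply Lemma \ref{lem:closed} with $G=\langle\diag(1,1,\zeta,\zeta^2)\rangle$, taking for $W$ the closure of the translates of our family under the centralizer. The coefficients of $x_2^3$ and $x_3^3$ in the resulting equation are independent linear forms, since $X$ is smooth along $l_0$. So $X$ has the form \eqref{eq:Z} and is a limit of rescaled members $X_r$. We may assume that each $r_i$ converges in $\PP^1$. The limits have distinct cubes by Lemma \ref{lem:smooth}.

If all limits are finite, Lemma \ref{lem:46} shows that $X$ belongs to the family. If none is 0, we first replace $r$ by $(1/r_4,1/r_5,1/r_6,1/r_1,1/r_2,1/r_3)$. This gives an equivalent surface and preserves the condition $K(r)\supset K_0\cup\{N\}$.

Suppose finally that both $0$ and $r_j=\infty$ occur. Let $E(n)$ be $\zeta^{n_j}$ times $e_2$ of the four finite nonzero numbers $\zeta^{n_i}r_i$. Passing to the limit, $E$ is constant on $K_0\cup\{N\}$.

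By \eqref{eq:LM}, the values $0$ and $\infty$ lie in different triples, since otherwise the other triple would have equal cubes. By symmetry, say that $0$ is in the first. Then some $L_k$ vanishes, so after twisting by $n_{k0}$ and rescaling, the first triple is $\{0,\pm\sqrt3\}$. Equations \eqref{eq:LM} show that the finite entries of the second triple have product 1 and cubes $\pm i$. Hence $|E|=2$ at ten points of $\Lambda$.

Up to a common cube root of unity, every twist of the four numbers is
\[
\sqrt3\,\zeta^{c+a},\quad-\sqrt3\,\zeta^{c-a},\quad i\zeta^b,\quad-i\zeta^{-b},\qquad a,b,c\in\{0,\pm1\}.
\]
It gives $|E|=|3\zeta^c-\zeta^{-c}+3\sqrt3\,i\,ab|$, which equals 2 for exactly nine triples $(a,b,c)$. The triple and the value of $E$ determine the point of $\Lambda$. This is a contradiction, so no member is missed.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sections \ref{sec:two} and \ref{sec:three} give all surfaces with the eleven configurations named in the theorem. By Theorem \ref{thm:class}, any other smooth quartic with more than 48 lines is one of the twenty rigid surfaces for which Table \ref{tab} cites earlier work, or has configuration $\bZ_{52}$. In the last case it belongs to Veniani's pencil by \S\ref{s:families}.
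\end{proof}

\end{document}
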